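# Hamiltonian dynamics in extended phase space for the full theory of gravity: the BRST charge, its equivalence to the BFV charge, and a restriction on gauge conditions

Claude

*Autonomous unpublished manuscript*

**Abstract**

A Hamiltonian formulation of General Relativity ought to reproduce the gauge transformations of every component of the metric. In the extended phase space approach this is done by the Noether charge of the BRST symmetry. That charge has been worked out for isotropic and spherically symmetric models, where it is regarded as different from the Batalin – Fradkin – Vilkovisky (BFV) charge. We construct the Hamiltonian and the charge in closed form without symmetry assumptions, in any dimension and parametrization, for gauges linear in velocities. The charge is nilpotent off shell and generates space-time diffeomorphisms of all gravitational variables. For Einstein gravity with scalar fields we give an explicit canonical transformation, local in space and polynomial in the ghosts, that turns it into the BFV charge. We also show that in four or more dimensions no gauge containing only time derivatives of the metric gives strongly hyperbolic equations in extended phase space. The obstruction is topological and does not appear under spherical symmetry.

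## 1. Introduction

In the Hamiltonian theory of Dirac and of Arnowitt, Deser and Misner (ADM) [1, 2], the lapse and shift are multipliers, and the constraints do not transform them. Shestakova proposed to make them canonical variables by imposing gauge conditions in differential form, and to obtain the generator of gauge transformations from the Noether theorem [3]. In [4, 5] she carried this out for a spherically symmetric model with the gauges $\dot N=\dot f(V,W)$, $\dot N^r=\dot f^r(V,W)$. Recent accounts [6] still rest on such models. They maintain that the Noether charge differs from the BFV charge [7], and that the latter does not transform the lapse and shift correctly.

There are, on the other hand, general theorems on the equivalence of the Lagrangian and Hamiltonian BRST formalisms, stated for actions, path integrals or cohomology [8, 9, 10]. The closest work to ours is that of Nirov and Razumov [11, 12]. For mechanical systems in gauges linear in velocities, they bring the Noether charge to the BFV form built on specially extended constraints. Those constraints and their algebra depend on the gauge. The return to the original constraints relies in general on an existence theorem, which is local in phase space and says nothing about locality in space.

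For gravity itself, the BRST charge in the de Donder gauge is known from [13]. The minimal BFV charge has been derived from the Batalin – Vilkovisky action without gauge fixing [14], and the on-shell structure of the BRST current is studied in [15].

The purpose of this paper is to treat the full theory off shell and in closed form. We obtain three results.

1. We find which gauges linear in velocities admit Hamiltonian dynamics in extended phase space, and give the Hamiltonian and the Noether charge for all of them (Sections 2 and 3). The charge of [4] is a special case.
2. For Einstein gravity with scalar fields we map each of these charges to the same BFV charge, that of the ADM constraints. The canonical transformation is explicit, globally defined and local in space, and no integrability of the gauge is required (Section 4).
3. We prove that the gauges proposed for the full theory in [3, 6] never give strongly hyperbolic equations in four or more dimensions, while our wider class contains gauges that do (Section 5).

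To our knowledge, the closed formulas in this generality, the transformation in 2 and the obstruction in 3 are new. We borrow the redefinition of gauge parameters from [16], the treatment of momenta as auxiliary fields from [8], the use of flows with BRST-exact generators from the standard theory [17], and a topological lemma from Hopf [18].

## 2. The theory, its Lagrangian and Hamiltonian dynamics

Let space-time be $\mathbb R\times\Sigma$, where $\Sigma$ is a closed manifold of dimension $d$, and let $\int$ denote integration over $\Sigma$. On an open $\Sigma$ the formulas hold up to surface terms. The metric is

$$ds^2=-N^2dt^2+\gamma_{ij}(dx^i+N^idt)(dx^j+N^jdt).$$

We write $q^\alpha$ for $\gamma_{ij}$ and any scalar fields $\varphi$, $n^a=(N,N^i)$ with $a=(\perp,i)$, and $Q^I=(q^\alpha,n^a)$. The gauge invariant Lagrangian $L_0$ is the stationary value, with respect to $p$, of

$$\int p_\alpha\dot q^\alpha-T[n],\qquad T[n]=\int (NT+N^iT_i). \tag{1}$$

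We use three properties of the constraints.

(a) $\int\xi^iT_i=\int p_\alpha\mathcal L_{\vec\xi}\,q^\alpha$.

(b) $T$ is local and contains no derivatives of $p$, and the map $p\mapsto T^\alpha(p)\equiv\partial T/\partial p_\alpha$ is invertible.

(c) $\{T[\xi],T[\eta]\}=T[[\xi,\eta]]$, where

$$\begin{aligned}
[\xi,\eta]^\perp&=\xi^i\partial_i\eta^\perp-\eta^i\partial_i\xi^\perp,\\
[\xi,\eta]^i&=\xi^j\partial_j\eta^i-\eta^j\partial_j\xi^i+\gamma^{ij}(\xi^\perp\partial_j\eta^\perp-\eta^\perp\partial_j\xi^\perp).
\end{aligned}\tag{2}$$

These hold for Einstein gravity with a cosmological constant and scalar fields ($d\ge2$), and for Lovelock gravity on a branch where the Legendre map is invertible [19]. They also hold for the model of [4], where $d=1$, $\gamma_{rr}=V^2$ and $W$ is a scalar. The stationary point $p^{(0)}$ of (1) is determined by

$$T^\alpha(p^{(0)})=v^\alpha,\qquad v^\alpha=(\dot q^\alpha-\mathcal L_{\vec N}q^\alpha)/N .$$

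The BRST transformation is the odd derivation, acting from the left,

$$sg_{\mu\nu}=\mathcal L_\theta g_{\mu\nu},\quad s\varphi=\theta^\mu\partial_\mu\varphi,\quad s\theta^\mu=\theta^\nu\partial_\nu\theta^\mu,\quad s\bar\theta_a=\lambda_a,\quad s\lambda_a=0, \tag{3}$$

and $s^2=0$. For the lapse and shift it reads

$$\begin{aligned}
sN&=\theta^\mu\partial_\mu N+N\dot\theta^0-NN^i\partial_i\theta^0,\\
sN^i&=\theta^\mu\partial_\mu N^i+N^i\dot\theta^0+\dot\theta^i-N^j\partial_j\theta^i-(N^2\gamma^{ij}+N^iN^j)\partial_j\theta^0 .
\end{aligned}$$

Following [16], we pass to the ghosts

$$c\equiv c^\perp=N\theta^0,\qquad c^i=\theta^i+N^i\theta^0. \tag{4}$$

Substitution gives

$$sq^\alpha=c\,v^\alpha+\mathcal L_{\vec c}\,q^\alpha,\qquad sn^a=\dot c^a+[c,n]^a,\qquad sc^a=\sigma^a, \tag{5}$$

$$\sigma^\perp=c^i\partial_ic,\qquad \sigma^i=c^j\partial_jc^i+\gamma^{ij}c\,\partial_jc .$$

There is only one normal ghost, so $c(x)^2=0$. This identity is what makes all the expansions below terminate.

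We consider the gauge conditions

$$F^a=A^a_I(Q)\dot Q^I+B^a. \tag{6}$$

The coefficients $A^a_I$ contain no derivatives of $Q$. The functions $B^a$ may depend on $Q$, on finitely many of its spatial derivatives, and on $\lambda$. Both may depend on $x$. We call the gauge *regular* if the square block $A^a_b$ is invertible. The gauges of [4] have $A^a_I\,dQ^I=d(n^a-f^a)$ and $B^a=0$. Put

$$u_I=\bar\theta_aA^a_I,\qquad \psi=\int\bar\theta_aB^a,\qquad C^a_{IJ}=\partial_IA^a_J-\partial_JA^a_I .$$

The Faddeev – Popov Lagrangian is $L_0+s\int\bar\theta_aF^a$. Adding $\frac d{dt}\int u_I\,sQ^I$ removes its second time derivatives and gives

$$L=L_0+\int(su_I\,\dot Q^I+\dot u_I\,sQ^I)+s\psi=L_0+\int(\lambda_aF^a+E_I\,sQ^I), \tag{7}$$

$$E_I=\dot{\bar\theta}_aA^a_I+\bar\theta_aC^a_{JI}\dot Q^J-\frac{\delta\psi}{\delta Q^I}.$$

To perform the Legendre transformation we first write (7) in first order form. Introduce odd variables $\bar\rho_a$, $\rho^a$ and set

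$$\Theta_0=\int(p_\alpha\delta q^\alpha+\bar\rho_a\delta c^a),\qquad \Omega_0=T[c]-\int\bar\rho_a\sigma^a. \tag{8}$$

Here $\delta$ is an ordinary even variation, and $\Omega_0$ is the minimal BFV charge.

We fix signs as follows. For a form $\Theta=\int P\,\delta Z$ and an odd constant $\varepsilon$, an odd functional $\Omega$ *generates* $\hat s$ if

$$\varepsilon\,\delta\Omega=\int(\delta P\;\varepsilon\hat sZ-\varepsilon\hat sP\;\delta Z).$$

If $\varepsilon\,\iota\Theta$ denotes the value of $\Theta$ on the variation $\delta=\varepsilon\hat s$, this condition is equivalent to

$$\hat s\,\Theta=\delta(\iota\Theta-\Omega). \tag{9}$$

Let $\hat s$ be generated by $\Omega_0$ on $(q,p,c^a,\bar\rho)$, and extend it by $\hat sn=\rho$, $\hat s\bar\theta=\lambda$, $\hat s\rho=\hat s\lambda=0$. In particular,

$$\hat sq^\alpha=c\,T^\alpha(p)+\mathcal L_{\vec c}\,q^\alpha,\qquad \hat sc^a=\sigma^a,\qquad \int(\hat s\bar\rho_a)\,n^a=-T[n]+\int\bar\rho_a[c,n]^a. \tag{10}$$

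This derivation is nilpotent. The part of $\{\Omega_0,\Omega_0\}$ free of $\bar\rho$ vanishes by (c). The part linear in $\bar\rho$ is proportional to $\int\bar\rho_a\hat s\sigma^a$, and there are no other parts because $\sigma$ does not contain $p$. Now $\sigma$ depends on $q$ only through $\gamma^{ij}c\,\partial_jc$, while $\hat sq-sq$ is proportional to $c$. Hence $\hat s\sigma^a=s\sigma^a=s^2c^a=0$.

Define

$$\Theta=\Theta_0+\int(\hat su_I\,\delta Q^I+\delta u_I\,\hat sQ^I), \tag{11}$$

$$H=-\hat s\Big(\int\bar\rho_an^a+\psi\Big)=T[n]+\int\bar\rho_a\big(\rho^a-[c,n]^a\big)-\hat s\psi. \tag{12}$$

Let $\hat L$ be $\Theta$ with $\delta$ replaced by $d/dt$, minus $H$:

$$\hat L=\int p_\alpha\dot q^\alpha-T[n]+\int\Big(\bar\rho_a\big(\dot c^a+[c,n]^a-\rho^a\big)+\lambda_aF^a+E_I\,\hat sQ^I\Big). \tag{13}$$

The variables $p,\bar\rho,\rho$ are auxiliary in (13). Since $c^2=0$, the terms containing $p$ are

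$$\int\big[Np_\alpha v^\alpha-NT(p)+E_\alpha c\,T^\alpha(p)\big]=\int N\big[p_\alpha v^\alpha-T(p-Ec/N)\big].$$

The stationary point is therefore unique:

$$p_\alpha=p^{(0)}_\alpha+E_\alpha c/N,\qquad \rho^a=sn^a,\qquad \bar\rho_a=E_a. \tag{14}$$

At this point the terms containing $p$ equal $L_0+\int E_\alpha c\,v^\alpha$, so that $\hat L=L$. Moreover, $c\,T^\alpha(p)=c\,v^\alpha$. Thus, for all the coordinates $Z=(Q^I,c^a,\bar\theta_a)$,

$$\hat sZ=sZ\qquad\text{when (14) holds.} \tag{15}$$

By stationarity, the momenta of $L$ are those of $\hat L$. Writing $\Theta=\int(P_I\delta Q^I+\bar\rho_a\delta c^a+\delta\bar\theta_a\mathcal P^a)$, we read them off:

$$P_\alpha=p_\alpha+\lambda_aA^a_\alpha+\bar\theta_aC^a_{\alpha J}\hat sQ^J,\qquad P_b=\lambda_aA^a_b+\bar\theta_aC^a_{bJ}\hat sQ^J,\qquad \mathcal P^a=A^a_I\hat sQ^I. \tag{16}$$

For a regular gauge these relations can be inverted in closed form. Let $D^b_a$ be the inverse of $A^a_b$, and put $D^\beta_a=0$, $e^\beta_\alpha=\delta^\beta_\alpha$, $e^b_\alpha=-D^b_aA^a_\alpha$. Then (16) is equivalent to

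$$\begin{gathered}
\hat sQ^J=e^J_\beta\,\hat sq^\beta+D^J_a\mathcal P^a,\\
p_\alpha=e^I_\alpha\big(P_I-\bar\theta_aC^a_{IJ}\hat sQ^J\big),\qquad \lambda_b=D^I_b\big(P_I-\bar\theta_aC^a_{IJ}\hat sQ^J\big).
\end{gathered}\tag{17}$$

The right-hand sides contain $p$ only through $c\,T^\beta(p)$. Let $p^*$ be the expression for $p$ in (17) with $c=0$. Since $p-p^*$ is proportional to $c$, we have $c\,T^\beta(p)=c\,T^\beta(p^*)$. With this replacement, (17) gives $p$, $\lambda$ and $\rho=\hat sn$ explicitly as local functions of the canonical variables.

In these variables (13) is a canonical Lagrangian with the Hamiltonian (12). Its equations are equivalent to (14) together with the equations that follow from $L$, including the gauge conditions $\delta L/\delta\lambda_a=0$.

If instead $A^a_b$ is degenerate, set the ghosts to zero and shift $\dot n$ by a null vector of $A^a_b$. Neither the momenta nor the gauge conditions change, so the velocities cannot be recovered. We have obtained the following result.

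*The Lagrangian (7) has an invertible Legendre transformation if and only if the gauge is regular. The Hamiltonian is then given by (12) and (17), and the Hamiltonian equations in extended phase space are equivalent to the Lagrangian ones.*

## 3. The BRST charge

The form (11) can be written as

$$\Theta=\Theta_0+\hat s\int u_I\,\delta Q^I+\delta\int u_I\,\hat sQ^I. \tag{18}$$

From (18) and (11), respectively,

$$\hat s\Theta=\hat s\Theta_0+\delta\int\hat su_I\,\hat sQ^I,\qquad \iota\Theta=\iota\Theta_0+2\int\hat su_I\,\hat sQ^I .$$

Comparison with (9) shows that $\hat s$ is generated on the whole extended phase space by $\Omega=\Omega_0+\int\hat su_I\,\hat sQ^I$. Explicitly,

$$\boxed{\;\Omega=\int\Big(cT+c^iT_i-\bar\rho_a\sigma^a+\lambda_a\mathcal P^a-\tfrac12\,\bar\theta_aC^a_{IJ}\,\hat sQ^I\,\hat sQ^J\Big)\;} \tag{19}$$

with $p$, $\lambda$ and $\hat sQ$ taken from (17). The functions $B^a$ do not enter. Since $\hat s\Omega_0=0$ and $\hat s^2=0$, we have $\hat s\Omega=0$ and $\hat sH=0$.

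To identify (19) with the Noether charge, note that (9) and $\hat sH=0$ give $\hat s\hat L=\frac d{dt}(\iota\Theta-\Omega)$. Evaluate this identity at (14). The variations of $p,\bar\rho,\rho$ drop out by stationarity, and (15) gives

$$sL=\frac d{dt}(\iota\Theta-\Omega).$$

Here $\iota\Theta$ is the sum of the momenta multiplied by the BRST variations of the coordinates. The Noether charge of $L$ is thus $\iota\Theta-(\iota\Theta-\Omega)=\Omega$.

Finally, any invertible pointwise change of the coordinates $Z$ induces a canonical transformation, under which $L$, $H$ and $\Omega$ are scalars. One may therefore return to $g_{\mu\nu}$ and $\theta^\mu$, or use any other parametrization. This proves the second result.

*In every regular gauge the Noether BRST charge is (19). It satisfies $\{\Omega,\Omega\}=0$ and $\{H,\Omega\}=0$ identically. When the momenta are expressed through the velocities, it generates exactly the transformations (3), for all components of the metric and in any parametrization.*

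Let us recover the charge of [4]. There $C^a_{IJ}=0$. Undoing (4) gives the momenta used in that paper,

$$\bar P_{\theta^0}=N\bar\rho_\perp+N^r\bar\rho_r,\qquad \bar P_{\theta^r}=\bar\rho_r,\qquad \pi_a=\lambda_a+\bar\rho_a\theta^0 .$$

The momenta $P_V$, $P_W$ enter the charge of [4] in the combination

$$\tilde p_\alpha=P_\alpha+\pi_a\partial_\alpha f^a=p_\alpha+\bar\rho_a\theta^0\partial_\alpha f^a .$$

The terms containing $\tilde p$, together with those free of momenta, add up to $-T[c]$ evaluated at $\tilde p$. In particular, the last term $-NWW'(\theta^0)'/V$ combines with a term of $-\mathcal H\theta^0$ into $-c'WW'/V$. The remaining terms convert $\tilde p$ into $p$ and supply $\int(\bar\rho_a\sigma^a-\lambda_a\mathcal P^a)$. Up to a surface term, that charge is $-\Omega$; the overall sign reflects the convention $\delta g=-\mathcal L_\eta g$ used there.

## 4. Relation to the BFV charge

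The BFV data for the constraints (1) are

$$\Theta_{\rm BFV}=\Theta_0+\int(\lambda_a\delta n^a+\delta\bar\theta_a\rho^a),\qquad \Omega_{\rm BFV}=\Omega_0+\int\lambda_a\rho^a. \tag{20}$$

Suppose first that the gauge is integrable, $A^a_I=\partial_Ik^a(Q)$. Then (11) and (19) coincide with (20), with $(n,\rho)$ replaced by $(k,\mathcal P)$. This covers [4], where $k^a=n^a-f^a$. The apparent difference between the two charges comes entirely from (4) and from this change of variables.

For a non-integrable gauge, (19) has an extra term and the $p_\alpha$ do not commute with one another. The metric itself must then be transformed. We now assume

$$T=\tfrac12G^{\alpha\beta}(q)\,p_\alpha p_\beta+U,$$

where $U$ is independent of $p$ and $G^{\alpha\beta}$ contains no derivatives. This is the case for Einstein gravity with scalar fields. We write $\simeq$ for equality up to $\delta$ of a local functional.

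We begin by taking $u_b=\bar\theta_aA^a_b$ and $\hat su_b$ as the new $\bar\theta_b$ and $\lambda_b$. This change is invertible, and $\Theta$, $\Omega$ involve the gauge only through $u_I$ and $\hat su_I$. We may therefore assume

$$A^a_b=\delta^a_b,\qquad u_a=\bar\theta_a,\qquad u_\alpha=\bar\theta_aA^a_\alpha .$$

Next, introduce an odd field $\tilde u_\alpha$ and an even field $r$. For the moment, regard $\tilde u$, $\hat s\tilde u$, $r$, $\hat sr$ as independent external fields. Consider the Hamiltonian flow on $(q,p,c^a,\bar\rho)$, with parameter $\tau$, generated by

$$K=-\hat s\int(\tilde u_\alpha q^\alpha+rc)=\int\big(\tilde u_\alpha\hat sq^\alpha-\hat s\tilde u_\alpha\,q^\alpha-r\,c^i\partial_ic-\hat sr\;c\big). \tag{21}$$

Since $K$ does not contain $\bar\rho$, the ghosts $c^a$ stay fixed. The equation $dq^\alpha/d\tau=G^{\alpha\beta}\tilde u_\beta c$ and the identity $c^2=0$ give

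$$q^\alpha(\tau)=q^\alpha+\tau w^\alpha,\qquad w^\alpha=G^{\alpha\beta}\tilde u_\beta\,c .$$

The right-hand side of the equation for $p$ contains $p$ only in an algebraic term proportional to $c$, so its iteration terminates. Then $\bar\rho$ follows by one integration. Hence the flow is local in space and polynomial in $\tau$. It commutes with $\hat s$, because $\hat s$ is a derivation of the Poisson bracket and $\hat sK=0$.

Along the flow, Hamilton's equations give

$$\frac{d\Theta_0}{d\tau}=\delta\Big(\int p_\alpha\frac{dq^\alpha}{d\tau}-K\Big)+\delta_{\rm ext}K,\qquad \delta_{\rm ext}K=-\hat s\int\big(\delta\tilde u_\alpha\,q^\alpha(\tau)+\delta r\;c\big),$$

where $\delta_{\rm ext}$ varies only the external fields. Denote the values at $\tau=1$ by primes. Integration over $\tau$ yields

$$\Theta_0'\simeq\Theta_0+\hat s\int\big(\tilde u_\alpha\delta q^\alpha+r\,\delta c-\tfrac12\,\delta\tilde u_\alpha\,w^\alpha\big). \tag{22}$$

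Both (22) and the commutation with $\hat s$ survive when we substitute local functions for $\tilde u$ and $r$, and their $\hat s$-variations for $\hat s\tilde u$ and $\hat sr$.

We now make this substitution. Put

$$\zeta_I=\tfrac12\,\bar\theta_a\,\partial_IA^a_\alpha\,G^{\alpha\beta}u_\beta,\qquad \tilde u_\alpha=u_\alpha+\zeta_\alpha c,$$

so that $w^\alpha=G^{\alpha\beta}u_\beta c$, and put

$$m^a=-\tfrac12A^a_\alpha w^\alpha,\qquad r=\tfrac12(\zeta_\alpha-\zeta_aA^a_\alpha)\,w^\alpha .$$

The new variables are $p'$ and $\bar\rho'$, given by the flow, and

$$\boxed{\;q'=q+w,\qquad n'=n+m,\qquad c'^a=c^a,\qquad \bar\theta'_a=\bar\theta_a+\zeta_ac,\;} \tag{23}$$

together with $\lambda'=\hat s\bar\theta'$ and $\rho'=\hat sn'$. By construction, $\hat s$ acts on the primed variables by the BFV rules.

The definitions and $c^2=0$ give

$$\begin{gathered}
-\tfrac12\delta u_\alpha\,w^\alpha=\delta\bar\theta_a\,m^a-\zeta_Ic\;\delta Q^I,\\
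\delta(\zeta_\alpha c)\,w^\alpha=\zeta_\alpha w^\alpha\,\delta c,\qquad \zeta_ac\;\delta m^a=\tfrac12\zeta_aA^a_\alpha w^\alpha\,\delta c .
\end{gathered}$$

Combining these identities, we find

$$\tilde u_\alpha\delta q^\alpha+r\,\delta c-\tfrac12\delta\tilde u_\alpha\,w^\alpha+\bar\theta'_a\delta n'^a=u_I\delta Q^I+\delta(\bar\theta_am^a). \tag{24}$$

Since $\Theta'_{\rm BFV}\simeq\Theta_0'+\hat s\int\bar\theta'_a\delta n'^a$, equations (22), (24) and (18) show that

$$\Theta=\Theta'_{\rm BFV}+\delta\Phi \tag{25}$$

for a local functional $\Phi$.

It remains to check invertibility. The map (23) is a pointwise change of the coordinates $Z$. It differs from the identity by terms proportional to $c$, so it is inverted by reversing their signs. Neither $\Theta$ nor $\Theta'_{\rm BFV}$ contains variations of momenta, so $\Phi$ depends only on $Z$. Thus (25) expresses the new momenta through the old ones, and conversely, by local formulas.

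Finally, $\Omega$ and $\Omega'_{\rm BFV}$ generate the same transformation with respect to the same bracket. They can differ only by a constant, and both vanish when all the odd variables do. We arrive at the third result.

*For every regular gauge, the transformation constructed above is canonical, invertible, local in space and polynomial in the ghosts, and $\Omega=\Omega'_{\rm BFV}$. The Hamiltonian (12) becomes the BFV Hamiltonian whose gauge fermion is $\int\bar\rho_an^a+\psi$, expressed in the primed variables.*

As an illustration, take an isotropic model with the gauge $\dot N=0$. The BFV charge gives $\hat sN=\rho$, and the Hamiltonian equation for the ghost is $\rho=\dot c$. With $c=N\theta^0$ this is $\hat sN=\dot N\theta^0+N\dot\theta^0$, the correct transformation of the lapse.

## 5. The Cauchy problem in extended phase space

An invertible Legendre transformation does not guarantee a well-posed evolution. The ADM equations with prescribed lapse and shift are only weakly hyperbolic, and parametrized families of dynamical gauges have been examined in [20, 21]. We ask whether the arbitrary functions in the gauges $\frac d{dt}f^a(g_{\mu\nu})=0$ of [3, 6] can be chosen so as to remove this defect.

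Consider vacuum Einstein gravity without a cosmological constant on $\Sigma=\mathbb R^d$. Take any regular gauge with $B^a=0$ and no explicit dependence on $x$:

$$A^{a\,\mu\nu}(g)\,\dot g_{\mu\nu}=0. \tag{26}$$

Every constant metric with spacelike slices, with $\lambda$ and the ghosts equal to zero, solves the extended equations. Strong hyperbolicity requires the linearized equations about it to satisfy

$$\mathcal E(1)\le M\,\mathcal E(0),\qquad \mathcal E=\|h\|^2_{H^{m+1}}+\|\dot h\|^2_{H^m}+\|\lambda\|^2_{H^m}, \tag{27}$$

where $h_{\mu\nu}$ is the metric perturbation and $M$ is a constant. By (16), this is the usual norm in which the coordinates have one more derivative than the momenta. By the Plancherel theorem, (27) implies the corresponding bound for plane waves, uniformly in the wave vector.

The spatial block of (26) defines a symmetric bilinear map

$$b:\mathbb R^d\times\mathbb R^d\to\mathbb R^{d+1},\qquad b^a(l,e)=A^{a\,ij}\,l_ie_j .$$

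For $d\ge3$ there are always nonzero $l$ and $e$ with $b(l,e)=0$. This is a theorem of Hopf [18], and we recall its proof.

Suppose there is no such pair. Then $l\mapsto b(l,l)/|b(l,l)|$ is a smooth map $\mathbb{RP}^{d-1}\to S^d$. It is injective, because $b(l,l)=\mu^2b(l',l')$ implies $b(l-\mu l',l+\mu l')=0$. It is an immersion, because $b(l,e)=\mu\,b(l,l)$ implies $e=\mu l$. Its image therefore divides $S^d$ into two compact regions $X$ and $Y$ with common boundary $\mathbb{RP}^{d-1}$.

For $d\ge3$, the Mayer – Vietoris sequence with $\mathbb Z_2$ coefficients gives

$$H^1(\mathbb{RP}^{d-1})=H^1(X)\oplus H^1(Y).$$

The generator $x$ of the left-hand side thus extends over one of the regions. Then $x^{d-1}$ vanishes on the boundary of that region. This contradicts $x^{d-1}\neq0$ in the cohomology of $\mathbb{RP}^{d-1}$.

Take such a pair $l,e$, and let $h_{\mu\nu}=\partial_\mu\eta_\nu+\partial_\nu\eta_\mu$ with $\eta_0=0$, $\eta_i=t\,e_i\cos(l\cdot x)$. That is,

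$$h_{00}=0,\qquad h_{0i}=e_i\cos(l\cdot x),\qquad h_{ij}=-t\,(l_ie_j+l_je_i)\sin(l\cdot x). \tag{28}$$

The linearized Einstein tensor of (28) vanishes, and

$$A^{a\,\mu\nu}\dot h_{\mu\nu}=-2\,b^a(l,e)\sin(l\cdot x)=0 .$$

So (28), with $\lambda$ and the ghosts equal to zero, solves all the linearized extended equations. It remains a solution when $l$ is rescaled. For large $|l|$, the density of $\mathcal E$ is of order $|l|^{2m+2}$ at $t=0$ and of order $|l|^{2m+4}$ at $t=1$. This contradicts (27), and gives the fourth result.

*In space-time dimension $d+1\ge4$, the equations in extended phase space are not strongly hyperbolic in any regular gauge (26). The estimate (27) fails for every $m$ and about every constant metric.*

For $d=1$ the map $b$ need not have such a pair, so this obstruction cannot be detected in the spherically symmetric model.

The term $B^a$ in (6) removes the obstruction. Take the de Donder gauge in Feynman form,

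$$F^\mu=\partial_\nu(\sqrt{-g}\,g^{\mu\nu})+\tfrac12\sqrt{-g}\,g^{\mu\nu}\lambda_\nu, \tag{29}$$

with $L_0$ normalized as $\int\sqrt{-g}R$. It is regular, because $\sqrt{-g}\,g^{0\mu}=(-\sqrt\gamma/N,\ \sqrt\gamma N^i/N)$ determines $N$ and $N^i$ for given $\gamma_{ij}$. As is well known, eliminating $\lambda$ reduces the linearized equations to $\Box h_{\mu\nu}=0$ and $\Box\theta^\mu=\Box\bar\theta_\mu=0$, with $\lambda$ linear in $\partial h$. These equations satisfy (27), and the results of Sections 2–4 apply to (29) without change.

## 6. Concluding remarks

We have constructed the Hamiltonian dynamics in extended phase space and the Noether BRST charge for the full theory of gravity, in all regular gauges of the form (6). The charge generates the correct transformations of all gravitational variables, as was anticipated in [4, 5]. For Einstein gravity it is, however, the BFV charge written in other canonical variables. At the classical level the form of the charge therefore gives no reason to regard the two formulations as inequivalent. The passage to the full theory also restricts the choice of gauge: conditions containing only time derivatives do not give a strongly hyperbolic evolution.

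Our results are classical, and we have not considered operator ordering, anomalies or boundary charges. For non-integrable gauges, the equivalence in Section 4 has been proved for constraints quadratic in the momenta with an algebraic supermetric. The obstruction in Section 5 concerns the standard norms (27). It does not exclude estimates with a loss of derivatives or with different weights for different variables.
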